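\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\gED}{\mathrm{gED}}
\newcommand{\bl}{{\boldsymbol\lambda}}

\begin{document}

\title[Chern--Mather classes and reducible forms]
{Generating Functions of Chern--Mather Classes:\\
Symmetric Products and Reducible Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all polar degrees, and hence the degree of the dual variety and the generic Euclidean distance degree, of the variety of forms $f_1^{\lambda_1}\cdots f_k^{\lambda_k}$. The degrees of the factors, the exponents and the number of variables are arbitrary. The answer is an integral of Laguerre polynomials. It comes from an exponential formula for local Euler obstructions, which also gives the Chern--Mather classes of all diagonal strata in the symmetric products of any projective variety, singular or not (Theorems 1.1 and 1.2). Products of linear forms, that is, Chow varieties, are a special case.
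\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the projective variety of complex forms in $d+1$ variables which factor as $f_1^{\lambda_1}\cdots f_k^{\lambda_k}$ with $\deg f_i=e_i$. (If $d=1$, we take all $e_i=1$.) Its dimension and degree are classical:
$$
\dim X=\sum_i n_i,\qquad
\deg X=\frac1a\cdot\frac{(n_1+\cdots+n_k)!}{n_1!\cdots n_k!}\prod_i\lambda_i^{n_i}.
$$
Here $n_i=\binom{d+e_i}{d}-1$, and $a$ is the number of permutations fixing the list of pairs $(e_i,\lambda_i)$. The degree is the last of the \emph{polar degrees} $\delta_0(X),\dots,\delta_{\dim X}(X)$. The first nonzero polar degree is the degree of the dual variety. Their sum is the \emph{generic Euclidean distance degree} $\gED(X)$, which counts the critical points in a general problem of best approximation by such products \cite{DHOST}.

These finer invariants depend on the singularities of $X$, and they have been computed in special cases. For linear factors, Oeding \cite{Oe} found the degree of the dual variety when it is a hypersurface. For binary forms, Lee and Sturmfels \cite{LS} obtained the Euclidean distance degrees for hook partitions and tabulated small cases. Products of two linear forms are symmetric matrices of rank at most two, whose singularities are well understood (see \cite{LR}). Shahverdi \cite{Sh} treated certain products of sparse binary forms that come from convolutional networks. To our knowledge, the general problem has remained open even for the Chow variety of products of linear forms. We solve it for all $d$, $e_i$ and $\lambda_i$.

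The polar degrees of a variety $Z$ are determined by its \emph{Chern--Mather class} $C^M(Z)=C_*(\Eu_Z)$. Here $\Eu_Z$ is the local Euler obstruction, and $C_*$ is MacPherson's transformation from constructible functions to homology \cite{Mac}. We use the signed versions
$$
\eu_Z:=(-1)^{\dim Z}\,\Eu_Z,\qquad \check C(Z):=C_*(\eu_Z).
$$

We start with linear factors. The Chow variety is a symmetric product of projective space, and we treat the symmetric products $S^nX$ of any projective variety $X$. Addition of zero-cycles defines a product $\odot$ on $\bigoplus_nH_*(S^nX;\Q)$. Let $D^k$ be the pushforward along $X\to S^kX$, $x\mapsto kx$. We use the exponential notation of Ohmoto \cite{Oh} for these diagonal operators:
\begin{equation}\label{power}
\Bigl(1+\sum_{k\ge1}t_kD^k\Bigr)^{c}:=\exp\Bigl(\sum_{k\ge1}b_k\,D^k(c)\Bigr),
\quad\text{where}\quad
\log\Bigl(1+\sum_{k\ge1}t_kz^k\Bigr)=\sum_{k\ge1}b_kz^k .
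\end{equation}
The same notation applies to constructible functions. For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ of $n$, put $t_\lambda=t_{\lambda_1}\cdots t_{\lambda_l}$. Let $X_\lambda\subset S^nX$ be the variety of cycles $\lambda_1x_1+\cdots+\lambda_lx_l$.

\begin{thm}\label{main1}
Let $X$ be an irreducible complex projective variety of positive dimension. Then
$$
\sum_\lambda \eu_{X_\lambda}\,t_\lambda=\Bigl(1+\sum_{k\ge1}t_kD^k\Bigr)^{\eu_X},
\qquad
\sum_\lambda \check C(X_\lambda)\,t_\lambda=\Bigl(1+\sum_{k\ge1}t_kD^k\Bigr)^{\check C(X)} .
$$
\end{thm}

Keeping only $t_1$ gives
\begin{equation}\label{parity}
\sum_{n\ge0}C^M(S^nX)\,z^n=
\begin{cases}(1-zD)^{-C^M(X)}&\text{if $\dim X$ is odd,}\\
(1+zD)^{C^M(X)}&\text{if $\dim X$ is even.}\end{cases}
\end{equation}
For the Chern--Schwartz--MacPherson class $C_*(\one_X)$, the first line holds in every dimension \cite{Oh}. The dependence on parity is thus a feature of the Mather class.

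We now allow factors of higher degree. Let $P_e$ be the projective space of forms of degree $e$ in $d+1$ variables, and put $N_e=\dim P_e$. Let $\bl=(\lambda^1,\lambda^2,\dots)$ be a sequence of partitions, almost all empty. Let $X_\bl$ be the variety of forms $\prod_e\prod_if_{e,i}^{\lambda^e_i}$ with $f_{e,i}\in P_e$, and put $t_\bl=\prod_{e,i}t_{e,\lambda^e_i}$. The operations $\odot$ and $D^k$ now come from multiplying forms and from taking $k$-th powers.

Write $m_\lambda[\,p_k=y_k\,]$ for the monomial symmetric function $m_\lambda$, expanded in power sums and evaluated at $p_k=y_k$. We also need the Laguerre polynomials
$$
\ell_n(s):=(-1)^nL_n^{(1)}(s)=\sum_{j=0}^n(-1)^{n-j}\binom{n+1}{j+1}\frac{s^j}{j!}.
$$

\begin{thm}\label{main2}
Let $d\ge2$. Then
$$
\sum_\bl\eu_{X_\bl}\,t_\bl=\prod_{e\ge1}\Bigl(1+\sum_{k\ge1}t_{e,k}D^k\Bigr)^{(-1)^{N_e}\one_{P_e}} .
$$
Moreover, with $G_\bl(s):=\prod_em_{\lambda^e}[\,p_k=\ell_{N_e}(ks)\,]$, we have
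$$
\delta_i(X_\bl)=\frac1{i+1}\int_0^\infty G_\bl(s)\,\ell_i(s)\,se^{-s}\,ds,
\qquad
\gED(X_\bl)=\int_0^\infty G_\bl(s)\,(e^{-s/2}-e^{-s})\,ds .
$$
The same holds for $d=1$ if only $e=1$ is allowed.
\end{thm}

For example, the variety of triangles in the plane has $\gED=301$. The variety of plane sextics which split into three conics has a dual hypersurface of degree $2800$. The proof works for very ample linear systems on any smooth projective variety $Y$ with $\dim Y\ge2$ and $H^1(Y,\OO_Y)=0$ (Proposition \ref{linear}).

We close with three remarks. First, the main step is Proposition \ref{key}: pushing forward a product of Euler obstructions follows the rule for expanding a product of power sums in monomial symmetric functions. For linear factors, Oeding's factorization of the hyperdeterminant of a symmetric tensor \cite{Oe} is governed by the same rule, and his degree formula corresponds to the case $i=0$ above. Second, monomial symmetric functions of conormal varieties occur in Kr\"amer's work on abelian varieties \cite{Kr}. There the operation is the group law, and cycles are taken modulo negligible components. Our identities are exact, so every singular stratum has to be accounted for. Third, $\gED$ refers to a general quadratic form. We make no claim about special ones, such as the Bombieri--Weyl form.

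\section{Review on Chern--Mather classes}

Varieties and subvarieties are complex and irreducible, and subvarieties are closed. Constructible functions and homology have rational coefficients.

\subsection{Euler obstructions}
Let $M$ be a smooth variety and $\F(M)$ its space of constructible functions. The \emph{conormal variety} $\Lambda_Z\subset T^*M$ of a subvariety $Z$ is the closure of the conormal bundle of its smooth locus. It is conic and irreducible, it has dimension $\dim M$, and it determines $Z$.

For $\alpha\in\F(M)$ and a holomorphic germ $h:(M,x)\to(\C,0)$, put
$$
\Phi_{h,x}(\alpha):=\alpha(x)-\int_{B_\varepsilon(x)\cap h^{-1}(\eta)}\alpha\,d\chi,
\qquad 0<|\eta|\ll\varepsilon\ll1 .
$$
We use the following standard facts.

\begin{enumerate}
\item[(i)] \emph{Basis} \cite{Mac}. The functions $\eu_Z$ form a basis of $\F(M)$. The function $\Eu_Z$ is an intrinsic local invariant of $Z$, it equals $1$ at smooth points, and $\Eu_{Z\times Z'}=\Eu_Z\times\Eu_{Z'}$.
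\item[(ii)] \emph{Naturality} \cite{Mac,Kw}. The transformation $C_*$ commutes with proper pushforward and with cross products.
\item[(iii)] \emph{Regular points.} If $(x,dh_x)\notin\Lambda_Z$, then $\Phi_{h,x}(\eu_Z)=0$. This is a special case of the microlocal index formula \cite{Gi,Sa,Sch}.
\item[(iv)] \emph{Morse points.} If $x$ is a smooth point of $Z$ and a nondegenerate critical point of $h|_Z$, then $\Phi_{h,x}(\eu_Z)=1$. Indeed, the Milnor fibre is homotopy equivalent to a sphere of dimension $\dim Z-1$.
\item[(v)] \emph{Finite maps.} If $\mu:M'\to M$ is finite, then
$$\Phi_{h,x}(\mu_*\alpha)=\sum_{w\in\mu^{-1}(x)}\Phi_{h\circ\mu,w}(\alpha).$$
This holds because nearby cycles commute with proper pushforward \cite[\S4.2]{Di}.
\end{enumerate}

\subsection{Polar degrees}
Let $Z\subsetneq\PP^N$ be a subvariety. Cut its projective conormal variety in $\PP^N\times\check\PP^N$ by $i$ general hyperplanes of the first factor and $N-1-i$ of the second. The number of points obtained is $\delta_i(Z)$. It does not change when $\PP^N$ is embedded linearly in a larger space, and this defines it for $Z=\PP^N$ too.

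If $i$ is the least index with $\delta_i(Z)\ne0$, then the dual variety has codimension $i+1$ and degree $\delta_i(Z)$. Also $\gED(Z)=\sum_i\delta_i(Z)$ by \cite[Theorem 5.4]{DHOST}. With $H$ the hyperplane class, Piene's formula \cite{Pi} (see also \cite{Al}) reads
\begin{equation}\label{piene}
\delta_i(Z)=\sum_{j\ge i}(-1)^{\dim Z-j}\binom{j+1}{i+1}\int H^j\frown C^M(Z).
\end{equation}
For $\alpha\in\F(\PP^N)$ define the polynomial
$$
G(\alpha)(s):=\int e^{-sH}\frown C_*(\alpha),\qquad\text{and put}\quad G_Z:=G(\eu_Z).
$$

\begin{lem}\label{laguerre}
We have $G_{\PP^N}=\ell_N$ and $G_Z=\sum_i\delta_i(Z)\,\ell_i$. Consequently
$$
\delta_i(Z)=\frac1{i+1}\int_0^\infty G_Z\,\ell_i\,se^{-s}ds,\qquad
\gED(Z)=\int_0^\infty G_Z\,(e^{-s/2}-e^{-s})\,ds .
$$
\end{lem}

\begin{proof}
The first claim follows from $c(T\PP^N)=(1+H)^{N+1}$. Write $G_Z=\sum_jg_js^j/j!$. Then \eqref{piene} says that $\delta_i=\sum_j\binom{j+1}{i+1}g_j$. Binomial inversion gives $s^j/j!=\sum_i\binom{j+1}{i+1}\ell_i(s)$, which proves the second claim.

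The first integral follows from the orthogonality of the $\ell_i$ for the weight $se^{-s}$, the squared norm of $\ell_i$ being $i+1$. For the second, note that $\sum_i\delta_i=\sum_j(2^{j+1}-1)g_j$ and $\int_0^\infty \frac{s^j}{j!}(e^{-s/2}-e^{-s})\,ds=2^{j+1}-1$.
\end{proof}

\section{Symmetric products}

A point of projective space is a hyperplane in the dual space, so a zero-cycle can be viewed as a divisor. We work with divisors from the start, which allows us to reuse the arguments in \S4.

\subsection{The algebra of divisors}
Let $Y$ be a smooth projective variety. All divisors on $Y$ are effective. The space $\bigoplus_{L\in\operatorname{Pic}Y}\F(|L|)$ is a commutative algebra. Its product $\alpha\odot\beta$ is the pushforward of $\alpha\times\beta$ along the addition map $|L|\times|L'|\to|L\otimes L'|$. Let $D^k$ be the pushforward along $A\mapsto kA$. The same definitions apply to homology, and by (ii) the transformation $C_*$ respects $\odot$ and $D^k$.

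These two maps pull the hyperplane class back to $H_1+H_2$ and to $kH$, respectively. Hence
\begin{equation}\label{Ghom}
G(\alpha\odot\beta)=G(\alpha)\,G(\beta),\qquad G(D^k\alpha)(s)=G(\alpha)(ks).
\end{equation}

For a divisor $A$, let $\LL(A)$ be the space of rational functions $u$ on $Y$ whose poles are bounded by $A$, and put $\overline\LL(A)=\LL(A)/\C$. The curves $\epsilon\mapsto A+\operatorname{div}(1+\epsilon u)$ identify $\overline\LL(A)$ with the tangent space of $|A|$ at $A$. The differential of the map $(A_i)\mapsto A=\sum\lambda_iA_i$ is then
\begin{equation}\label{diff}
\bigoplus_i\overline\LL(A_i)\longrightarrow\overline\LL(A),\qquad (u_i)\longmapsto\sum_i\lambda_iu_i .
\end{equation}
If the $A_i$ are distinct prime divisors, then \eqref{diff} is injective. Indeed, if the sum is constant, then $u_i$ has no pole along $A_i$, so it is constant.

\subsection{Factorization types}
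A \emph{family} is a subvariety $Z$ of positive dimension in a complete linear system on $Y$, whose general member is a prime divisor. A \emph{type} is a list
$$\tau=\bigl((Z_1,\lambda_1),\dots,(Z_k,\lambda_k)\bigr)$$
of families $Z_i\subset|L_i|$ and positive integers $\lambda_i$. Let $a(\tau)$ be the number of permutations fixing this list. Put
$$
M=\prod_i|L_i|,\qquad W=\prod_iZ_i,\qquad P=\Bigl|\bigotimes_iL_i^{\otimes\lambda_i}\Bigr|,\qquad N=\dim P .
$$
The map $\mu:M\to P$, $(A_i)\mapsto\sum\lambda_iA_i$, is finite, because a divisor has only finitely many subdivisors. We put $X_\tau:=\mu(W)$.

\begin{lem}\label{degree}
The map $W\to X_\tau$ has degree $a(\tau)$.
\end{lem}

\begin{proof}
Since $\mu$ is finite, all points of $W$ over a general point of $X_\tau$ lie in any given dense open subset of $W$. In particular, each of them consists of distinct prime divisors. So any two of them differ by a permutation $\sigma$ which preserves the $\lambda_i$ and the $L_i$. For a fixed $\sigma$, the condition $\sigma w\in W$ is closed in $w$. It therefore holds for a general $w\in W$ exactly when $\sigma W=W$, that is, when $\sigma$ fixes $\tau$.
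\end{proof}

A set partition $\pi$ of $\{1,\dots,k\}$ is \emph{compatible} with $\tau$ if $Z_i$ is the same family $Z_B$ for all $i$ in each block $B$. In that case $\tau/\pi$ denotes the type formed by the pairs $(Z_B,\lambda_B)$, where $\lambda_B=\sum_{i\in B}\lambda_i$.

\subsection{Critical points}
Consider the closed set
$$
I:=\bigl\{(w,\varphi)\ :\ w\in W,\ \varphi\in T^*_{\mu(w)}P,\ (w,d\mu_w^*\varphi)\in\Lambda_W\bigr\}
$$
and the finite map $\rho:I\to T^*P$, $(w,\varphi)\mapsto(\mu(w),\varphi)$. Write $w=(A_1,\dots,A_k)$. We have $\Lambda_W=\prod\Lambda_{Z_i}$, and each factor is conic. So by \eqref{diff},
\begin{equation}\label{crit}
(w,\varphi)\in I\iff \bigl(A_i,\ \varphi|_{\overline\LL(A_i)}\bigr)\in\Lambda_{Z_i}\quad\text{for all } i .
\end{equation}
Let $I_0\subset I$ be the locus where some $A_i$ is not prime. For a set partition $\pi$, let $I_\pi$ be the locus where all $A_i$ are prime, and $A_i=A_j$ exactly when $i$ and $j$ lie in the same block. These loci partition $I$.

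\begin{definition}
The type $\tau$ is \emph{tame} if, for every subvariety $S\subset P$, a general point of $\Lambda_S$ lies outside $\rho(I_0)$.
\end{definition}

If all members of all the $Z_i$ are prime, then $I_0$ is empty and $\tau$ is tame.

\begin{lem}\label{strata}
If $\pi$ is not compatible with $\tau$, then $\dim I_\pi<N$. If $\pi$ is compatible and $S=X_{\tau/\pi}$, then $\rho(I_\pi)\subset\Lambda_S$, and a general point of $\Lambda_S$ has exactly $a(\tau/\pi)$ preimages in $I_\pi$.
\end{lem}

\begin{proof}
We may assume that $L_i$ is the same line bundle $L_B$ for all $i$ in each block $B$, since otherwise $I_\pi$ is empty. Let $M_\pi\subset\prod_B|L_B|$ be the open set of tuples $(E_B)$ of distinct prime divisors. The map
$$\nu:M_\pi\to P,\qquad (E_B)\mapsto\sum_B\lambda_BE_B,$$
has injective differential. So $\nu^*T^*P\to T^*M_\pi$ is a surjection of vector bundles, whose kernel has rank $N-\dim M_\pi$. By \eqref{crit}, $I_\pi$ is the preimage of
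$$
T^*M_\pi\cap\prod_B\ \bigcap_{i\in B}\Lambda_{Z_i}.
$$
The $\Lambda_{Z_i}$ with $i\in B$ are irreducible of dimension $\dim|L_B|$. If two of them differ, their intersection has smaller dimension, and so $\dim I_\pi<N$.

Now let $\pi$ be compatible. Then $I_\pi$ is an affine bundle over a nonempty open subset of $\prod_B\Lambda_{Z_B}$, so it is irreducible. By Lemma \ref{degree}, a general $A\in S$ has $a(\tau/\pi)$ preimages in $\prod_BZ_B$. They are smooth points lying in $M_\pi$, at which $\prod_BZ_B\to S$ is a local isomorphism. The fibre of $I_\pi$ over each of them is therefore the whole conormal space of $S$ at $A$. Both remaining claims follow.
\end{proof}

\begin{lem}\label{morse}
Let $\pi$ be compatible with $\tau$, and put $S=X_{\tau/\pi}$. Let $A\in S$ be general, and let $\varphi$ be a general conormal vector of $S$ at $A$. Let $h:(P,A)\to(\C,0)$ be a germ with $dh_A=\varphi$, such that $h|_S$ has a nondegenerate critical point at $A$. If $(w,\varphi)\in I_\pi$ lies over $(A,\varphi)$, then $w$ is a smooth point of $W$ and a nondegenerate critical point of $h\circ\mu|_W$.
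\end{lem}

\begin{proof}
Write $A_i=E_B$ for $i\in B$. As in the previous proof, $E_B$ is a smooth point of $Z_B$, so $w$ is a smooth point of $W$.

Fix a point $y\in Y$ outside $A$. For a divisor $E$ supported on $A$, identify $\overline\LL(E)$ with the space of $u\in\LL(E)$ that vanish at $y$. Then $u\mapsto E+\operatorname{div}(1+u)$ is an affine chart of $|E|$. In these charts, $\mu$ is given by
$$U=\prod_i(1+u_i)^{\lambda_i}-1 .$$
Let $T_B\subset\overline\LL(E_B)$ be the tangent space of $Z_B$. Parametrize $Z_B$ locally by $u=v+b_B(v)+O(3)$, where $v\in T_B$ and $b_B$ is a quadratic map to $\overline\LL(E_B)$. With $V=\sum_i\lambda_iv_i$ we get
$$
U=V+\sum_B\sum_{i\in B}\lambda_i\Bigl(b_B(v_i)-\tfrac12v_i^2\Bigr)+\tfrac12V^2+O(3).
$$
Write $h=\varphi(U)+Q(U)+O(3)$ with $Q$ quadratic, and extend $\varphi$ arbitrarily to a linear form on $\overline\LL(2A)$. Since $\varphi(V)=0$, the function $h\circ\mu|_W$ has no linear part. Its quadratic part is
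\begin{equation}\label{hess}
\sum_B\sum_{i\in B}\lambda_i\,q_B(v_i)+\tfrac12\varphi(V^2)+Q(V),
\qquad q_B(v):=\varphi\bigl(b_B(v)-\tfrac12v^2\bigr).
\end{equation}

For $i\in B$, write $v_i=\bar v_B+v_i'$ with $\sum_{i\in B}\lambda_iv_i'=0$. Then $V$ depends only on the $\bar v_B$. So \eqref{hess} is the orthogonal sum of its restriction to $\{v'=0\}$ and of the forms $\sum_{i\in B}\lambda_iq_B(v_i')$, one for each block with $|B|\ge2$.

The restriction to $\{v'=0\}$ is the quadratic part of $h|_S$, which is nondegenerate. The form attached to $B$ is the tensor product of $q_B$ with the form $\sum\lambda_ic_i^2$ on the hyperplane $\sum\lambda_ic_i=0$. The latter form is real and positive definite. So it remains to show that $q_B$ is nondegenerate when $|B|\ge2$.

In this case $2E_B\le A$. Hence $q_B$ does not depend on the extension of $\varphi$, and it depends linearly on $\varphi$. Since $\varphi$ is general, it suffices to find one conormal vector for which $q_B$ is nondegenerate.

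Let $p\in E_B$ be a point on no other component of $A$, and let $\xi$ be a local equation of $E_B$ at $p$. The rule $u\mapsto(\xi^2u)(p)$ defines a linear form on
$$\overline\LL(2E_B)+\sum_{B'}\overline\LL(E_{B'})\ \subset\ \overline\LL(A),$$
and it vanishes on every $\overline\LL(E_{B'})$, including $B'=B$. Any extension $\varphi_p$ of it to $\overline\LL(A)$ is thus conormal to $S$, and it gives
$$q_B(v)=-\tfrac12\,(\xi v)(p)^2 .$$
If $(\xi v)(p)=0$ for all such $p$, then $v$ has no pole, and so $v=0$. Hence the linear forms $v\mapsto(\xi v)(p)$ span $T_B^*$. Choose points $p_1,p_2,\dots$ for which they form a basis. Then $\sum_j\varphi_{p_j}$ gives a nondegenerate $q_B$.
\end{proof}

\begin{prop}\label{key}
If $\tau$ is tame, then
$$
D^{\lambda_1}(\eu_{Z_1})\odot\cdots\odot D^{\lambda_k}(\eu_{Z_k})=\sum_\pi a(\tau/\pi)\,\eu_{X_{\tau/\pi}},
$$
where $\pi$ runs over the set partitions compatible with $\tau$.
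\end{prop}

\begin{proof}
By (i), the left side is $\mu_*\eu_W$, and it has a finite expansion $\sum_Sc_S\,\eu_S$. Fix a subvariety $S\subset P$. Choose a general $A\in S$ and a general conormal vector $\varphi$ of $S$ at $A$. Choose a germ $h$ with $h(A)=0$ and $dh_A=\varphi$, such that $h|_S$ has a nondegenerate critical point at $A$. This can be arranged by adding a quadratic term.

The point $(A,\varphi)$ lies on no $\Lambda_{S'}$ with $S'\ne S$ and $c_{S'}\neq0$. So (iii), (iv) and (v) give
$$
c_S=\Phi_{h,A}(\mu_*\eu_W)=\sum_{w\in\mu^{-1}(A)}\Phi_{h\circ\mu,w}(\eu_W).
$$
By (iii), only the points $w$ with $(w,\varphi)\in I$ contribute. None of these lies in $I_0$, because $\tau$ is tame. As $\dim\Lambda_S=N$, Lemma \ref{strata} shows that they lie in the $I_\pi$ with $\pi$ compatible and $X_{\tau/\pi}=S$. It also shows that each such $I_\pi$ contains $a(\tau/\pi)$ of them. By Lemma \ref{morse} and (iv), each of these points contributes $1$.
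\end{proof}

\subsection{Generating functions}
For a type $\tau$ and a family $Z$, let $\lambda^Z$ be the partition formed by the $\lambda_i$ with $Z_i=Z$.

\begin{prop}\label{monomial}
Let $\mathcal Z$ be a set of families such that every type formed from them is tame. For each such type $\tau$,
$$
\eu_{X_\tau}=\bigodot_{Z\in\mathcal Z}m_{\lambda^Z}\bigl[\,p_k=D^k(\eu_Z)\,\bigr],
\qquad
G_{X_\tau}(s)=\prod_{Z\in\mathcal Z}m_{\lambda^Z}\bigl[\,p_k=G_Z(ks)\,\bigr].
$$
\end{prop}

\begin{proof}
Take a separate alphabet for each $Z$. Expand the product of the power sums $p_{\lambda_i}$, the $i$-th one taken in the alphabet of $Z_i$. Grouping the terms according to which letters coincide gives
$$\sum_\pi a(\tau/\pi)\prod_Zm_{(\lambda/\pi)^Z},$$
where $\pi$ runs over the compatible set partitions and $(\lambda/\pi)^Z$ is the partition attached to $\tau/\pi$ and $Z$.

Now substitute $D^k(\eu_Z)$ for $p_k$, and compare with Proposition \ref{key}. The partition into singletons contributes the term for $\tau$, with coefficient $a(\tau)\ne0$. All other terms involve shorter types. The first formula follows by induction on the length of $\tau$. The second follows from the first by \eqref{Ghom}.
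\end{proof}

In the ring of symmetric functions in letters $x_j$ we have
\begin{equation}\label{cauchy}
\sum_\lambda m_\lambda t_\lambda=\prod_j\Bigl(1+\sum_kt_kx_j^k\Bigr)=\exp\Bigl(\sum_kb_kp_k\Bigr),
\end{equation}
with $b_k$ as in \eqref{power}.

\begin{proof}[Proof of Theorem \ref{main1}]
Embed $X$ in $\PP^d$, and let $Y$ be the dual projective space. Then $X$ is a family in $|\OO_Y(1)|$ all of whose members are prime, so every type formed from $X$ is tame.

Over $\C$, the map $S^n\PP^d\to|\OO_Y(n)|$ is a closed embedding (\cite{Ne}; \cite[Ch.~4, \S2]{GKZ}). So is $S^nX\to S^n\PP^d$, since taking invariants is exact. These embeddings respect $\odot$ and $D^k$, and they identify $X_\lambda$ with the corresponding $X_\tau$. Euler obstructions are intrinsic, so Proposition \ref{monomial} and \eqref{cauchy} give the first identity on $\coprod_nS^nX$. Applying $C_*$ there gives the second.
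\end{proof}

\begin{rem}\label{pointwise}
The values of these functions are easy to read off. Fix a divisor $A$. The map $\alpha\mapsto\sum_{E\le A}\alpha(E)[E]$ is a homomorphism to the monoid algebra of divisors, taken modulo all $[E]$ with $E\not\le A$. It sends
$$
\Bigl(1+\sum_kt_kD^k\Bigr)^\alpha\quad\text{to}\quad\prod_{0<E\le A}\Bigl(1+\sum_kt_k[kE]\Bigr)^{\alpha(E)} .
$$
In particular, for a cycle $\sum n_xx\in S^nX$,
$$
\Eu_{S^nX}\Bigl(\sum n_xx\Bigr)=
\begin{cases}\prod_x\binom{\Eu_X(x)+n_x-1}{n_x}&\text{if $\dim X$ is odd,}\\[3pt]
\prod_x\binom{\Eu_X(x)}{n_x}&\text{if $\dim X$ is even.}\end{cases}
$$
\end{rem}

\begin{exam}
For $X=\PP^1$, the $X_\lambda$ are the multiple root loci of binary forms. At an $n$-th power of a linear form, $\Eu_{X_\lambda}$ equals the number of distinct rearrangements of the parts of $\lambda$. This is $2$ for the cusp, $\lambda=(2,1)$, and $3$ for the swallowtail, $\lambda=(2,1,1)$.
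\end{exam}

\section{Reducible hypersurfaces}

In this section we assume that $\dim Y\ge2$ and $H^1(Y,\OO_Y)=0$. A very ample linear system on $Y$ has reducible members in general, so $I_0$ need not be empty. We show that it does not contribute.

\subsection{Complete linear systems}
Call a family $Z$ \emph{admissible} if all its members are prime, or if $Z=|L|$ with $L$ very ample. In the second case the general member is prime by Bertini's theorem, so $|L|$ is indeed a family.

\begin{prop}\label{linear}
Every type formed from admissible families is tame. Hence Proposition \ref{monomial} applies to it.
\end{prop}

The proof is in \S\ref{tameproof}. We first draw the consequences.

\begin{proof}[Proof of Theorem \ref{main2}]
Take $Y=\PP^d$ and the families $P_e=|\OO(e)|$. All types formed from them are tame, by Proposition \ref{linear} if $d\ge2$, and trivially if $d=1$ and $e=1$. We have $\eu_{P_e}=(-1)^{N_e}\one_{P_e}$ and $G_{P_e}=\ell_{N_e}$. Proposition \ref{monomial} and \eqref{cauchy} give the generating function, and they give $G_{X_\bl}=G_\bl$. The two integrals now follow from Lemma \ref{laguerre}.
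\end{proof}

\begin{cor}\label{cors}
Let $d\ge2$.
\begin{enumerate}
\item Let $X$ be the variety of products of $k$ forms of degree $e$, and let $F\in X$. If $N_e$ is odd, then $\Eu_X(F)$ is the number of factorizations of $F$ into $k$ forms of degree $e$, up to order and scalars. If $N_e$ is even, it is the number of those factorizations in which no two factors are proportional.
\item If $e_1,\dots,e_k$ are distinct, then the variety of forms $\prod f_i^{\lambda_i}$ with $\deg f_i=e_i$ has the same polar degrees as $\prod P_{e_i}$, embedded by $\OO(\lambda_1,\dots,\lambda_k)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{main2} and Remark \ref{pointwise}. In part (2), both varieties have the polynomial $\prod_i\ell_{N_{e_i}}(\lambda_is)$, so Lemma \ref{laguerre} applies.
\end{proof}

\begin{exam}
Let $d=2$, so that $\ell_{N_1}(s)=\ell_2(s)=\frac12s^2-3s+3$. For products of three and of four lines we get
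\begin{align*}
6\,G_\bl&=\tfrac18s^6-\tfrac94s^5+\tfrac{51}4s^4-27s^3+27s^2-18s+6,\\
24\,G_\bl&=\tfrac1{16}s^8-\tfrac32s^7+12s^6-36s^5+30s^4,
\end{align*}
respectively. For a line and a conic, $G_\bl=\ell_2\ell_5$. The results are as follows.
$$
\begin{array}{l|l|r}
\text{factors}&\delta_0,\delta_1,\dots&\gED\\ \hline
\text{three lines}&4,\ 12,\ 36,\ 78,\ 96,\ 60,\ 15&301\\
\text{four lines}&15,\ 120,\ 480,\ 1230,\ 2100,\ 2340,\ 1620,\ 630,\ 105&8640\\
\text{line and conic}&0,\ 0,\ 0,\ 15,\ 48,\ 75,\ 60,\ 21&219
\end{array}
$$
The first entry of the first row is the degree of the Aronhold invariant, which defines the dual of the variety of triangles. The last entry of each row agrees with the degree formula in \S1.
\end{exam}

\begin{exam}
For products of three conics, use $6m_{(1,1,1)}=p_1^3-3p_1p_2+2p_3$ with $p_k=\ell_5(ks)$. The three terms are the polynomials of $(\PP^5)^3$, $(\PP^5)^2$ and $\PP^5$, embedded by $\OO(1,1,1)$, $\OO(1,2)$ and $\OO(3)$. Their dual hypersurfaces have degrees $16992$, $192$ and $192$ \cite[Ch.~13, 14]{GKZ}. Hence
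$$\delta_0=\tfrac16\,(16992-3\cdot192+2\cdot192)=2800 .$$
\end{exam}

\begin{rem}
Take $Y=(\PP^1)^r$ with $r\ge2$. An $r$-dimensional convolution filter, of size at least $2$ in each direction, is a section of a very ample line bundle on $Y$. Composing filters with stride one multiplies the sections \cite{KMMT}. So Proposition \ref{linear} gives the polar degrees and the generic Euclidean distance degree of every linear convolutional network built from such filters. For instance, $k$ layers of filters of the same shape, with $n+1$ entries each, give the same numbers as the Chow variety $S^k\PP^n$. The case $r=1$ with strides is studied in \cite{Sh}.
\end{rem}

\subsection{Members that are not prime}\label{tameproof}

\begin{lem}\label{tangent}
Let $S$ be a subvariety of a complete linear system on $Y$. Let $A\in S$ be general, with prime components $E_1,\dots,E_r$. Then $T_AS\subset\sum_j\overline\LL(E_j)$.
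\end{lem}

\begin{proof}
Since $H^1(Y,\OO_Y)=0$, the group $\operatorname{Pic}Y$ is countable. So the linear system is covered by the images of countably many maps $\nu:(E_j)\mapsto\sum n_jE_j$. Each of them is defined on the set of tuples of distinct prime divisors in a product of complete linear systems.

These images are constructible and $\C$ is uncountable, so one of them contains a dense open subset of $S$. For this $\nu$, choose a component $S'$ of $\nu^{-1}(S)$, with its reduced structure, which dominates $S$. By generic smoothness, $T_AS$ is the image of a tangent space of $S'$. The claim now follows from \eqref{diff}.
\end{proof}

\begin{lem}\label{notprime}
Let $A$ be a divisor with prime components $E_1,\dots,E_r$. Let $A'\le A$ be a very ample divisor which is not prime. Then $\LL(A')\not\subset\sum_j\LL(E_j)$.
\end{lem}

\begin{proof}
Suppose that the inclusion holds, and write $u\in\LL(A')$ as $\sum u_j$ with $u_j\in\LL(E_j)$. If $E_j$ is not a component of $A'$, then $u_j$ has no pole along $E_j$, so it is constant.

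We claim that some point $p\in Y$ lies on a multiple component of $A'$ or on two distinct components. This is clear if $A'$ is not reduced. Otherwise it holds because an ample divisor is connected when $\dim Y\ge2$.

Let $f$ be a local equation of $A'$ at $p$. By the choice of $p$, every $fu_j$ vanishes at $p$. So $fu$ vanishes at $p$ for all $u\in\LL(A')$. This makes $p$ a base point of $|A'|$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $S\subset P$ be a subvariety and let $A\in S$ be general. Consider one of the finitely many $w=(A_1,\dots,A_k)\in W$ over $A$ for which some $A_i$ is not prime. Then $Z_i=|L_i|$ with $L_i$ very ample, so $\Lambda_{Z_i}$ is the zero section. By \eqref{crit}, $(w,\varphi)\in I$ forces $\varphi$ to vanish on $\overline\LL(A_i)$.

By Lemmas \ref{tangent} and \ref{notprime}, $\overline\LL(A_i)\not\subset T_AS$. So this condition defines a proper linear subspace of the conormal space of $S$ at $A$. Thus the constructible set $\rho(I_0)\cap\Lambda_S$ is nowhere dense in the general fibre of $\Lambda_S\to S$. It is therefore not dense in $\Lambda_S$, and $\tau$ is tame.
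\end{proof}

\end{document}
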